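\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qt}[thm]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title[Projective surfaces in K\"ahler manifolds]{K\"ahler groups and projective surfaces: a Lefschetz theorem for compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact K\"ahler manifold $(X,\omega)$ of dimension at least two contains a smooth projective surface $S$ as a symplectic submanifold, in such a way that $\pi_1(S)\to\pi_1(X)$ is bijective, $\pi_2(S)\to\pi_2(X)$ is surjective, and $\omega$ tames the complex structure of $S$.

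The projectivity of K\"ahler groups, recently obtained by Jiang and Li, is thus realised inside the manifold itself. Like theirs, our proof uses the abelianity theorem for special manifolds; it is not needed for linear groups. The result does not extend to projective submanifolds of dimension three or more, and $\omega$ cannot in general be made K\"ahler on $S$.
\end{abstract}

\maketitle

\section*{Introduction}

A compact K\"ahler manifold need not have any hyperplane sections, but one can ask what remains of the Lefschetz theorem.

\begin{qt}\label{question}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $2\le k\le n$. Does $X$ contain, as a symplectic submanifold, a projective manifold of dimension $k$ whose inclusion is $k$-connected\footnote{A map between connected spaces is \emph{$k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. K\"ahler and projective manifolds are connected, and projective surfaces are smooth.}?
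\end{qt}

We show that the answer is positive for $k=2$.

\begin{thm}\label{main}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\ge2$. There are a projective surface $S$ and a $C^\infty$ embedding $\iota:S\to X$ such that
\begin{enumerate}[\rm(i)]
\item $\iota$ induces an isomorphism $\pi_1(S)\to\pi_1(X)$ and a surjection $\pi_2(S)\to\pi_2(X)$;
\item $\iota^*\omega$ tames\footnote{A real $2$-form $\sigma$ \emph{tames} $J$ if $\sigma(v,Jv)>0$ for all $v\neq0$, that is, if its $(1,1)$-part is positive.} the complex structure of $S$. In particular $\iota(S)$ is a symplectic submanifold of $(X,\omega)$.
\end{enumerate}
\end{thm}

One cannot ask $\iota$ to be holomorphic, as a very general torus shows. Two other natural strengthenings also fail.

\begin{prop}\label{optimal}
\begin{enumerate}[\rm(1)]
\item For every $n\ge4$, some compact K\"ahler manifold of dimension $n$ receives no $3$-connected continuous map from a projective manifold.
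\item For every $n\ge3$, there is a compact K\"ahler manifold $(X,\omega)$ of dimension $n$ such that, for every continuous map $\phi$ from a projective manifold to $X$ which is bijective on $\pi_1$, the class $\phi^*[\omega]$ is not of type $(1,1)$.
\end{enumerate}
\end{prop}

Question \ref{question} is a weak form of the \textsl{Kodaira problem}. If $X$ has arbitrarily small projective deformations, their linear sections answer it for all $k$. This is the case for $n=2$ by Kodaira \cite{Kod63} and for $n=3$ by Lin \cite{Lin17}. For $n\ge4$, Voisin \cite{Voi04} found K\"ahler manifolds that do not even have the homotopy type of a projective manifold. Part (1) of Proposition \ref{optimal} is essentially due to her and to Wang \cite{Wan16}. Together with Theorem \ref{main}, these results settle the question for every pair $(k,n)$.

Earlier work on the case $k=2$ gives either the projective variety or the submanifold. Campana, Claudon and Eyssidieux \cite{CCE14} proved that a linear K\"ahler group is virtually projective. Claudon \cite{Cla18} removed the passage to a subgroup of finite index, Claudon, H\"oring and Lin \cite{CHL19} treated threefolds, and Jiang and Li \cite{JL26} have now shown that every K\"ahler group is projective. Their theorem is about the abstract group: it gives no map from the projective variety to $X$, and it involves neither $\pi_2(X)$ nor $\omega$. On the other side, Donaldson's theorem \cite{Don96} gives symplectic submanifolds of real dimension four satisfying (i), but puts no complex structure on them. Theorem \ref{main} contains all the statements on fundamental groups just quoted.

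We use the following description of the algebraic reduction.

\begin{thm}\label{recall}
Let $F$ be a very general fibre of a smooth K\"ahler model of the algebraic reduction of a compact K\"ahler manifold. Then the Albanese map of every connected finite \'etale cover of $F$ is surjective, and $\pi_1(F)$ is virtually abelian.
\end{thm}

Indeed, $F$ is special by Campana \cite[Th.~2.39]{Cam04}, and the first assertion follows from \cite[\S5]{Cam04}. The second is the abelianity theorem of the preprint \cite[Th.~1.1]{OAI26}, on which \cite{JL26} also rests. We only need the image of $\pi_1(F)$ in $\pi_1(X)$ to be virtually abelian. When $\pi_1(X)$ is linear over $\CC$, this is \cite[Th.~7.8]{Cam04}, so in that case our proof is independent of \cite{OAI26}.

The proof has two parts. In Section 1 we reduce Theorem \ref{main} to numerical conditions in rational homology (Theorem \ref{criterion}). The point is that all other obstructions disappear on suitable ramified covers of a projective surface. In Section 2 we map a modification of $X$ onto a family of tori over a projective orbifold. We then check the numerical conditions on complete intersections in small projective deformations of this family.

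\section{A numerical criterion}

If $Z$ is a connected complex with fundamental group $\pi$, we identify $H^2(\pi)$, for any constant coefficients, with the group of classes in $H^2(Z)$ that vanish on $\pi_2(Z)$.

A real $(1,1)$-class on a projective surface is K\"ahler as soon as it has positive square and meets every curve and some K\"ahler class positively \cite{Buc99,Lam99}. We call this the Nakai criterion. A class $\alpha\in H^2(S,\RR)$ will be called \emph{taming} if $\alpha^{1,1}$ is K\"ahler. It then contains a taming symplectic form, namely a K\"ahler form plus the real part of a holomorphic $2$-form. Taming classes form an open set, and they stay taming under pull-back by finite morphisms of surfaces.

\begin{thm}\label{criterion}
Let $(X,\omega)$ be a closed connected symplectic manifold of real dimension $2n\ge8$. Put $\pi=\pi_1(X)$ and $w=[\omega]$. Suppose given a projective surface $S_0$, an isomorphism $\pi_1(S_0)\simeq\pi$, a taming class $\alpha$ on $S_0$ and a class $z\in H_4(X,\QQ)$ such that:
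\begin{enumerate}[\rm(a)]
\item $z$ and $[S_0]$ have the same image in $H_4(\pi,\QQ)$;
\item $\langle wy,z\rangle=\alpha\cdot y$ for all $y\in H^2(\pi,\RR)$;
\item $\langle w^2,z\rangle>(\alpha^{2,0}+\alpha^{0,2})^2$;
\item if $w\in H^2(\pi,\RR)$, then $\alpha=w$.
\end{enumerate}
Then the conclusion of Theorem \ref{main} holds for $(X,\omega)$.
\end{thm}

No map from $S_0$ to $X$ is assumed to exist. The hypotheses are inherited by any finite cover $g:S\to S_0$ that is bijective on $\pi_1$, on replacing $(\alpha,z)$ by $(g^*\alpha,(\deg g)z)$. The surface of the conclusion will be such a cover, and we begin by constructing the covers that we need.

\subsection{Covers of orbifolds}

Orbifolds are not assumed to be effective, and their homotopy groups are those of their classifying spaces. A holomorphic vector bundle is \emph{faithful} if the isotropy groups act faithfully on its fibres. The next lemma is the Godeaux--Serre construction in the form given by Kresch and Vistoli \cite{KV04}; for its effect on $\pi_1$, compare \cite[\S2]{JL26}.

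\begin{lem}\label{orbifold}
Let $\mathcal Z$ be a compact connected complex orbifold of dimension $m\geq2$, with projective coarse space and a faithful bundle $E$. There are a projective manifold $P$ of dimension $m$ and a $2$-connected holomorphic map $P\to\mathcal Z$ that is finite over the coarse space.
\end{lem}

\begin{proof}
Fix $k>m$ and put $\mathcal W=\PP(E^{\oplus k}\oplus\cO^{\oplus k})$. The projection to $\mathcal Z$ is $2$-connected. A power of $\cO(1)$ descends to a relatively ample bundle on the coarse space of $\mathcal W$, which is therefore projective. A non-trivial isotropy element acts on $E^{\oplus k}\oplus\cO^{\oplus k}$ with at least two eigenvalues, each of multiplicity at least $k$. So the locus $\Sigma\subset\mathcal W$ of non-trivial isotropy has codimension at least $k\ge3$, and the inclusion of the quasi-projective manifold $\mathcal W\smallsetminus\Sigma$ is $2$-connected.

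Cut the coarse space down to dimension $m$ by general hypersurfaces of degree $e>m$. The result $P$ misses $\Sigma$ and is smooth, and $P\to\mathcal W\smallsetminus\Sigma$ is $2$-connected by \cite[II.1.2 and II.5.1]{GM88}. Containing a given variety of positive dimension imposes more than $e$ conditions on a hypersurface of degree $e$. Since $e>\dim\mathcal Z$, each cut lowers the dimension of all the fibres over $\mathcal Z$. This gives finiteness.
\end{proof}

\begin{cor}\label{gerbes}
\begin{enumerate}[\rm(1)]
\item Let a discrete group $\pi$ act properly and holomorphically on a simply connected complex manifold $\wt Y$ of dimension at least $2$, with projective quotient. There are a projective manifold $P$ with $\pi_1(P)=\pi$ and a finite surjective map $P\to\wt Y/\pi$ that lifts to an equivariant holomorphic map $\wt P\to\wt Y$.
\item Let $S$ be a projective surface, and let $\xi\in H^2(S,(\ZZ/N)^k)$ induce a surjection $\pi_2(S)\to(\ZZ/N)^k$. There is a finite morphism of projective surfaces $g:S'\to S$, bijective on $\pi_1$, such that $g^*\xi=0$ and $g_*\pi_2(S')$ is the kernel of this surjection.
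\end{enumerate}
\end{cor}

\begin{proof}
A gerbe over a projective manifold, banded by a finite abelian group, has a faithful bundle. Indeed, it is a fibre product of $\mu_N$-gerbes. These are algebraic by the comparison theorem for $H^2(\,\cdot\,,\mu_N)$, and they carry non-zero twisted vector bundles by Gabber's theorem \cite{dJ}.

For (2), apply the lemma to the gerbe of class $\xi$. Its homotopy type is the homotopy fibre of $\xi:S\to K((\ZZ/N)^k,2)$, and the homotopy sequence gives the assertions.

For (1), let $K_0$ be the finite kernel of the action. The tangent bundle of $[\wt Y/(\pi/K_0)]$ is faithful, so the lemma gives a manifold $P_1$ with fundamental group $\pi/K_0$. The centraliser $C$ of $K_0$ has finite index in $\pi$, and $[\wt P_1/C]$ is a gerbe over a finite \'etale cover of $P_1$, banded by the centre of $K_0$. It has a faithful bundle, whose direct image on $[\wt P_1/\pi]$ is again faithful. Apply the lemma to this last orbifold.
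\end{proof}

\subsection{Lefschetz covers and lifting of maps}

A \emph{Lefschetz cover} is a finite $2$-connected morphism between projective surfaces. If $L$ is very ample on $S$ and $D\geq2$, a general divisor
\begin{equation}\label{standard}
S'\in|L\boxtimes\cO(D)|\quad\text{on } S\times\PP^1
\end{equation}
is a Lefschetz cover of $S$ of degree $D$. It is finite because $D+1$ general sections of $L$ have no common zero, and it is $2$-connected by the Lefschetz theorem.

\begin{lem}\label{milnor}
For every projective surface $S$ and every $k\ge1$, there is a Lefschetz cover $g:S'\to S$ of degree $2$ with the following properties.
\begin{enumerate}[\rm(1)]
\item For some closed ball $U\subset S$, the preimage $W=g^{-1}(U)$ is a $4$-manifold bounded by a homology sphere. It is homotopy equivalent to a wedge of $2$-spheres, and its intersection lattice splits off $k$ hyperbolic planes.
\item There is a Hodge substructure $T\subset H^2(S',\QQ)$, orthogonal to $g^*H^2(S,\QQ)$ and to all curves, with $T^{2,0}\ne0$ and $T^{1,1}\neq0$.
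\end{enumerate}
\end{lem}

\begin{proof}
Take $D=2$ in \eqref{standard}. If $L$ is ample enough, we can prescribe a jet of high order at a point of $S$, so that one member of the system has local equation $t^2=x^3+y^{6k+1}$. Let $U$ be a Milnor ball for the curve $x^3+y^{6k+1}=0$, and let $S'$ be a very general nearby member. Then $W\subset U\times\CC$ is the Milnor fibre of this Brieskorn singularity. Its boundary is a homology sphere, and its lattice is even and unimodular, of rank $12k$ and signature $-8k$ \cite{Bri66,Mil68}. This proves (1).

Let $T$ be the orthogonal complement of $H^2(S\times\PP^1,\QQ)$. It is primitive, and it is indefinite because it contains $H_2(W,\QQ)$. Hence $T^{2,0}$ and $T^{1,1}$ are non-zero. The monodromy acts irreducibly on $T$, so for very general $S'$ there is no non-zero Hodge class in $T$ \cite[Ch.~3]{Voi03}. Thus $T$ is orthogonal to all curves.
\end{proof}

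Taking a connected sum usually destroys the complex structure of a surface. The next lemma shows that a Lefschetz cover can be used in its place.

\begin{lem}\label{absorb}
Let $S$ be a projective surface and $M$ a closed, oriented, simply connected smooth $4$-manifold. Some Lefschetz cover $S'\to S$ is homotopic to the composition of a $2$-connected map $S'\to S\#M$ with the collapse $S\#M\to S$.
\end{lem}

\begin{proof}
Apply Lemma \ref{milnor} with $k\ge b_2(M)$. Form $S\#M$ by replacing $U$ with the complement $M_0$ of an open ball in $M$. We keep $g$ outside $W$. We must extend to $W$ the map $\partial W\to\partial U=\partial M_0\subset M_0$, in which the first arrow has degree $2$.

Since $\partial W$ is a homology sphere and $M_0$ is simply connected, homotopy classes of maps $\partial W\to M_0$ correspond to elements of $\pi_3(M_0)$. Since $M_0$ is homotopy equivalent to a wedge of $2$-spheres, they are classified by the symmetric form on $H^2(M,\ZZ)$ given by the cup product of the mapping cone. For our map this form is $2Q_M$, where $Q_M$ is the intersection form of $M$. For the restriction of a map $f:W\to M_0$, it is $(x,y)\mapsto f^*x\cdot f^*y$.

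Any homomorphism $H^2(M,\ZZ)\to H^2(W,\ZZ)$ is of the form $f^*$. Choose
\[
H^2(M,\ZZ)\longrightarrow H^2(M,\ZZ)\oplus H^2(M,\ZZ)^\vee\subset H^2(W,\ZZ),\qquad x\mapsto(x,Q_M(x,\cdot)),
\]
where the middle term is identified with a sum of hyperbolic planes. The induced form is $2Q_M$, so after a homotopy $f$ agrees with $g$ on $\partial W$. We obtain a map $S'\to S\#M$. Its composition with the collapse is homotopic to $g$, because $U$ is contractible.

This map is bijective on $\pi_1$, and the image of $\pi_2(S')$ surjects onto $\pi_2(S)$. As $f^*$ is split injective, the image also contains $\pi_2(M_0)$, which generates the kernel of $\pi_2(S\#M)\to\pi_2(S)$ as a module over $\pi_1$. So the map is $2$-connected.
\end{proof}

We combine this with a bordism argument borrowed from the stable classification of $4$-manifolds \cite{Kre99}.

\begin{prop}\label{lifting}
Let $X$ be a finite complex and $S$ a projective surface. Let $q:X\to\Pi$ and $\psi:S\to\Pi$ be $2$-connected maps to a CW complex, with $\psi_*[S]\in q_*H_4(X,\QQ)$. There are a Lefschetz cover $g:S'\to S$ and a $2$-connected map $\phi:S'\to X$ such that $q\phi$ is homotopic to $\psi g$.
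\end{prop}

\begin{proof}
After a Lefschetz cover of sufficiently divisible degree, $\psi_*[S]$ lies in $q_*H_4(X,\ZZ)$. For a connected complex, the fundamental class and the signature identify the oriented bordism group $\Omega_4$ with $H_4\oplus\ZZ$. Hence there is an oriented bordism $\Psi:R^5\to\Pi$ from $\psi$ to a map $Z^4\to\Pi$ that factors through $q$.

As $\pi_1(\Pi)$ is finitely presented, surgeries in the interior make $R$ connected and $\Psi$ bijective on $\pi_1$. Then $\pi_1(S)=\pi_1(R)$, and $R$ is built from $S\times[0,1]$ by handles of index at least $2$ \cite{Wal71}. Let $Z'$ be the level reached after the $2$-handles. The rest of $R$ is built from $Z\times[0,1]$ by handles of index at most $2$. Since $q$ is $2$-connected, $\Psi$ lifts to $X$, up to homotopy, over this part of $R$, and in particular over $Z'$.

The attaching circles of the $2$-handles are null-homotopic in $R$, hence in $S$. As $\psi$ is surjective on $\pi_2$, we can choose each null-homotopy so that the sphere it forms with the core of the handle is trivial in $\Pi$. A generic homotopy of a link in a $4$-manifold is an isotopy. We can therefore move the circles along these null-homotopies to a trivial link in a ball. This identifies $Z'$ with $S\#M$, where $M$ is a connected sum of $S^2$-bundles over $S^2$, and it makes $\Psi|_{Z'}$ homotopic to $\psi$ composed with the collapse.

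So this composition has a lift $\phi_0:S\#M\to X$, which is necessarily bijective on $\pi_1$. The cokernel of $\phi_0$ on $\pi_2$ is the module $H_2$ of a finite free chain complex over $\ZZ[\pi_1]$ with $H_0=H_1=0$. It is therefore finitely generated. As $\psi$ is surjective on $\pi_2$, generators can be represented by spheres in $X$ that are trivial in $\Pi$. For each of these spheres, add to $M$ a summand $S^2\times S^2$ and map it to the sphere by a projection. The resulting lift is $2$-connected, and Lemma \ref{absorb} finishes the proof.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{criterion}]
We pass to a cover several times. Each time we write $S$, $\alpha$, $z$ for the new data.

\step{Step 1: we may assume $\alpha^2=\langle w^2,z\rangle$.}
If $w\in H^2(\pi,\RR)$, this follows from (a) and (d). Otherwise pass to a cover given by Lemma \ref{milnor}, and add to $\alpha$ a class $\tau\in T_\RR$. This preserves (b) and changes $\alpha^2$ by $\tau^2$. To increase the square, take $\tau\in T^{2,0}\oplus T^{0,2}$, which leaves $\alpha^{1,1}$ unchanged. To decrease it to the required value, take $\tau\in T^{1,1}$. Then
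\[
(\alpha^{1,1}+\tau)^2=\langle w^2,z\rangle-(\alpha^{2,0}+\alpha^{0,2})^2>0
\]
by (c). As $\tau$ is orthogonal to $\alpha^{1,1}$ and to all curves, $\alpha+\tau$ is taming by the Nakai criterion.

\step{Step 2: a candidate for the map on $H^2$.}
Choose a basis $x_1,\dots,x_k$ of a complement of $H^2(\pi,\QQ)$ in $H^2(X,\QQ)$ such that $(x_i):\pi_2(X)\to\QQ^k$ has image $\ZZ^k$. Write $w=y_0+\sum w_ix_i$ with $y_0\in H^2(\pi,\RR)$. We look for classes $s_i\in H^2(S,\QQ)$ such that
\begin{gather}
s_i\cdot y=\langle x_iy,z\rangle\quad(y\in H^2(\pi,\QQ)),\qquad s_i\cdot s_j=\langle x_ix_j,z\rangle,\label{isometry}\\
y_0+\textstyle\sum w_is_i\ \text{ is taming.}\label{tame}
\end{gather}
By Lemma \ref{milnor}, we may assume that $S$ carries $2k$ mutually orthogonal hyperbolic pairs $(e_i,f_i)$, $(e'_i,f'_i)$ of integral classes dual to spheres, all orthogonal to $\alpha$ and to $H^2(\pi,\QQ)$. Let $E\subset H^2(S,\QQ)$ be their orthogonal complement. For a rational number $\eps>0$, put
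\[
s_i=a_i+\eps e_i+\eps^{-1}\textstyle\sum_jb_{ij}f_j,\qquad a_i\in E.
\]
Then \eqref{isometry} becomes
\begin{equation}\label{system}
a_i\cdot y=\langle x_iy,z\rangle,\qquad b_{ij}+b_{ji}=d_{ij}:=\langle x_ix_j,z\rangle-a_i\cdot a_j.
\end{equation}
The equations on the $a_i$ are linear and defined over $\QQ$. They are solvable because $E$ is non-degenerate and contains $H^2(\pi,\QQ)$. The skew-symmetric part of $(b_{ij})$ is free. So the rational solutions of \eqref{system} are dense among the real ones.

By (a), (b) and (d), we can choose real solutions $a_i$ with $y_0+\sum w_ia_i=\alpha$. By Step 1,
\[
\textstyle\sum w_iw_jd_{ij}=\langle(w-y_0)^2,z\rangle-(\alpha-y_0)^2=0.
\]
We can therefore choose the real matrix $(b_{ij})$ so that $\sum_iw_ib_{ij}=0$ for all $j$: if $(w_i)\ne0$, take it lower triangular in a basis of $\RR^k$ whose first vector is $(w_i)$. For this solution,
\[
y_0+\textstyle\sum w_is_i=\alpha+\eps\sum w_ie_i .
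\]
Fix $\eps$ so small that this class is taming. A nearby rational solution of \eqref{system} then gives \eqref{isometry} and \eqref{tame}.

\step{Step 3: a $2$-connected map $\phi:S\to X$ with $\phi^*w$ taming.}
Let $N$ be a large integer such that all $Nx_i$ and $Ns_i$ are integral. Replace $s_i$ by $s_i+e'_i/N$. This preserves \eqref{isometry} and \eqref{tame}. Choose lifts $\hat x\in H^2(X,\ZZ^k)$ of $(Nx_i)$ and $\hat s\in H^2(S,\ZZ^k)$ of $(Ns_i)$. Then $\hat x(\pi_2(X))=N\ZZ^k$, while evaluation on the $f'_j$ shows that $\hat s(\pi_2(S))=\ZZ^k$. In particular the reduction of $\hat x$ modulo $N$ is a class $\xi\in H^2(\pi,(\ZZ/N)^k)$.

Let $\Pi$ be the homotopy fibre of the map
\[
B\pi\times K(\ZZ^k,2)\longrightarrow K((\ZZ/N)^k,2)
\]
given by the reduction of the tautological class minus $\xi$. We have $\pi_1(\Pi)=\pi$ and $\pi_2(\Pi)=N\ZZ^k$, and $\Pi$ has the rational homology of $B\pi\times K(\ZZ^k,2)$. The classifying map of $X$ and the class $\hat x$ lift to a $2$-connected map $q:X\to\Pi$.

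Apply Corollary \ref{gerbes}(2) to $(\hat s\bmod N)-\xi$. On the resulting cover, still called $S$, the classifying map and $\hat s$ lift to a $2$-connected map $\psi:S\to\Pi$. Conditions (a) and \eqref{isometry} say exactly that $\psi_*[S]=q_*z$ in $H_4(\Pi,\QQ)$. After a further cover, Proposition \ref{lifting} gives a $2$-connected map $\phi:S\to X$ which is the identity on $H^2(\pi,\RR)$ and satisfies $\phi^*x_i=s_i$. By \eqref{tame}, $\phi^*w$ is taming. Both properties of $\phi$ survive composition with Lefschetz covers.

\step{Step 4: the double point number, when $n=4$.}
Let $c_1$ and $c_2$ be the Chern classes of the virtual bundle $\phi^*TX-TS$, with $c_2$ viewed as an integer. Put $s=(\phi_*[S])^2$ and $\delta(\phi)=s-c_2$. We show that we may assume $\delta(\phi)=0$.

Let $g$ be a cover \eqref{standard}, and let $h$ be the hyperplane class of $\PP^1$. On $S'$ we have $g^*TS-TS'=\cO(L+Dh)-\cO(2h)$. So the new first Chern class is $g^*(c_1+L)+(D-2)h$, and
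\begin{equation}\label{delta}
\delta(\phi g)=D^2s-Dc_2-(2D-2)\,c_1\cdot L+2L^2.
\end{equation}
First take $D=2$ and $L=\ell H$, with $H$ very ample. On the new surface, write again $c_1$, $c_2$, $s$ for the new invariants and $H$ for the pull-back of $H$. Put $a=H^2$ and $b=H\cdot c_1$. Then
\[
h^2=0,\qquad h\cdot H=\ell a/2,\qquad h\cdot c_1=\ell b/2 .
\]
The numbers $a$ and $s$ do not depend on $\ell$, while $b\to+\infty$ with $\ell$. Fix $\ell$ such that $b>0$ and $b^2>2as$. Now take a second cover, with $D=2aj$ and $L=bjH+th$. For $j$ large and any integer $t\ge0$, this $L$ is very ample. Formula \eqref{delta} gives
\[
\delta=\ell b\,t-2a(b^2-2as)j^2+2(b^2-ac_2)j .
\]
If $j$ is a large multiple of $\ell b$, this vanishes for a positive integer $t$.

\step{Step 5: the embedding.}
Choose a taming symplectic form $\sigma$ in the class $\phi^*w$. Choose almost complex structures compatible with $\sigma$ and with $\omega$; the first is homotopic to the complex structure of $S$. The space of unitary $2$-frames in $\CC^n$ is $(2n-4)$-connected, so there is a unitary monomorphism $\Phi:TS\to\phi^*TX$. By the Smale--Hirsch theorem, $\phi$ is homotopic to a generic immersion whose differential is homotopic to $\Phi$ through monomorphisms.

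If $n\geq5$, this immersion is an embedding. If $n=4$, its normal Euler number is $c_2$, so the algebraic number of its double points is $\delta(\phi)/2=0$. As $\pi_1(S)\to\pi_1(X)$ is onto, two double points of opposite signs lie on a null-homotopic Whitney circle. The Whitney trick then removes all double points by a regular homotopy.

We finally apply Gromov's $h$-principle \cite[Th.~12.1.1]{EM02}. It concerns an embedding, of real codimension at least four, of a closed symplectic manifold into a symplectic manifold. If the embedding respects the symplectic classes, and its differential is homotopic through monomorphisms to one that respects the forms, then it is isotopic to an embedding that respects the forms. We obtain an embedding $\iota$ homotopic to $\phi$ with $\iota^*\omega=\sigma$.
\end{proof}

\section{Application to K\"ahler manifolds}

In this section $(X,\omega)$ is a compact K\"ahler manifold of dimension $n$, and $\pi=\pi_1(X)$.

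\subsection{A family of tori dominated by $X$}

We first fix notation. Let $A$ be a free abelian normal subgroup of $\pi$ of finite rank, and put $Q=\pi/A$ and $V=A\otimes\RR$. Suppose that $Q$ acts properly on a complex manifold $\wt B$. Suppose also that the constant local system $V$ on $\wt B$ carries a $Q$-equivariant polarised real variation of Hodge structure of type $\{(-1,0),(0,-1)\}$.

We give $\wt Y=\wt B\times V$ the complex structure of the vector bundle $(V\otimes\cO_{\wt B})/F^0$. Constant sections are holomorphic, so every cocycle $c:\pi\to V$ defines a holomorphic action
\begin{equation}\label{action}
\gamma\cdot(b,v)=(\gamma b,\gamma v+c(\gamma)).
\end{equation}
If $c$ embeds $A$ as a lattice, this action is proper. The quotient orbifold $Y_c$ is then a family of tori over $[\wt B/Q]$.

\begin{prop}\label{model}
There are such data with $\wt B$ simply connected and $B=\wt B/Q$ projective, a cocycle $c_0$ extending the inclusion of $A$, a smooth K\"ahler modification $\mu:X'\to X$, and a surjective holomorphic map $\wt X'\to\wt Y$ that is equivariant for the action defined by $c_0$.
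\end{prop}

The subgroup $A$, the cocycle and the variation on $V$ already appear in \cite{JL26}, which builds on \cite{CCE14,Cla18}. We also need the holomorphic map from $\wt X'$, in order to transport homology classes and positivity. We therefore give a full proof.

\begin{proof}
\emph{The base.} Let $X_1\to B_1$ be a smooth K\"ahler model of the algebraic reduction. We assume that $X_1$ is a modification of $X$, that $B_1$ is a projective manifold, and that the map is smooth over the complement $B^0$ of a normal crossing divisor. The image $K$ of the fundamental group of a smooth fibre is normal in $\pi$ and finitely generated. It is virtually abelian by Theorem \ref{recall}. Let $A$ be a characteristic free abelian subgroup of finite index in $K$.

There is a natural surjection $\pi_1(B^0)\to\pi/K$. It sends the meridian of each boundary component to an element of finite order. Indeed, a small loop around a divisor of $X_1$ dominating that component is trivial in $\pi$, and it projects to a positive power of the meridian. The local fundamental groups along the boundary are abelian and generated by meridians, so their images are finite. Hence the Galois cover $\wt B^0\to B^0$ with group $\pi/K$ extends to a normal ramified cover of $B_1$, on which $\pi/K$ and $Q$ act properly. Let $\wt B$ be an equivariant projective resolution of this cover, unchanged over $B^0$. Then $B=\wt B/Q$ is projective over $B_1$, hence projective.

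The lift of the fibration to $\wt X_1/A$, defined over $B^0$, extends holomorphically with values in the normal cover. After a projective modification $X'\to X_1$, trivial over $B^0$, we get a $Q$-equivariant holomorphic map
\[
f:\wh X=\wt X'/A\longrightarrow\wt B .
\]
It is proper, since both actions are proper and cocompact. For $b\in\wt B^0$, the fibre $F_b$ is a connected finite \'etale cover of a fibre of $X_1\to B_1$, and $\pi_1(F_b)\to\pi_1(\wh X)=A$ is onto. The map $\pi_1(\wh X)\to\pi_1(\wt B)$ is thus both surjective and trivial. So $\wt B$ is simply connected.

\step{Extension of cocycles.} Let $I$ be a finite-dimensional real representation of $Q$. Both maps
\[
H^2(Q,I)\longrightarrow H^2_Q(\wt B,I)\longrightarrow H^2_Q(\wh X,I)=H^2(X',I)
\]
are injective. For the first, this is because $\wt B$ is simply connected. For the second, let $\omega'$ be a K\"ahler form on $X'$. The operator $f_*(\omega'^{\dim F_b}\wedge\cdot)$, from invariant forms to invariant currents, gives a left inverse up to a positive constant. So $H^2(Q,I)\to H^2(\pi,I)$ is injective. By the five-term exact sequence,
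\begin{equation}\label{onto}
H^1(X',I)=H^1(\pi,I)\longrightarrow\operatorname{Hom}_Q(A,I)\quad\text{is surjective.}
\end{equation}

\step{The Hodge structure on $V$.} The spaces $\mathcal H_b=H_1(F_b,\RR)$ form an equivariant variation $\mathcal H$ on $\wt B^0$, polarised by $\omega'$. Its pull-back descends to the preimage $X^0$ of $B^0$, which is Zariski open in the compact K\"ahler manifold $X'$. The monodromy on $X^0$ is therefore semisimple, and its isotypic components are subvariations (\cite[\S7]{Sch73}, \cite[1.11--1.13]{Del87}).

Let $I\subset\mathcal H$ be the part fixed by the normal subgroup $\ker(\pi_1(X^0)\to Q)$. It is a sum of isotypic components. So it is a polarised variation on $\wt B^0$ whose local system is constant and given by a representation of $Q$. Such a variation extends to $\wt B$. Indeed, its period map takes values in the Siegel space, which is a bounded convex domain, and Riemann's extension theorem and the maximum principle apply.

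By semisimplicity, the natural surjection $\mathcal H\to V$ splits, so $V$ embeds equivariantly in $I$. By Hodge theory with coefficients in a polarised variation \cite[\S2]{Zuc79}, the restriction
\[
H^1(X',I)\longrightarrow H^1(F_b,I_b)=\operatorname{Hom}(\mathcal H_b,I_b)
\]
is a morphism of Hodge structures. Hence the common kernel of the elements of its image is a Hodge substructure of $\mathcal H_b$. All these elements factor through $V$, and by \eqref{onto} one of them is injective on $V$. The common kernel is thus $\ker(\mathcal H_b\to V)$. Identifying $V$ with the orthogonal complement of this kernel gives it an equivariant polarised variation. As before, it extends to $\wt B$.

\step{The map.} The projection $\mathcal H_b\to V$ is a real class of type $(0,0)$ in $H^1(F_b,V_b)$. By \eqref{onto} it comes from $H^1(X',V)$, and so from a real class of type $(0,0)$. The harmonic representative of this class is a closed real $V$-valued $1$-form whose $(0,1)$-part takes values in $V^{0,-1}=F^0$ \cite[\S2]{Zuc79}. Let $v:\wt X'\to V$ be a primitive of this form. Then $v(\gamma x)=\gamma v(x)+c_0(\gamma)$, where $c_0$ is a cocycle extending the inclusion of $A$. The map $(f,v):\wt X'\to\wt Y$ is holomorphic, because $\bar\partial v$ vanishes modulo $F^0$.

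The induced map $F_b\to V/A$ is the Albanese map followed by a surjection of tori. It is surjective for very general $b$ by Theorem \ref{recall}. Since $(f,v)$ is proper, it is surjective.
\end{proof}

Write $Y=Y_{c_0}$, and let $u:X'\to Y$ and $p:Y\to[\wt B/Q]$ be the induced maps. The polarisation is a $Q$-invariant symplectic form $\kappa$ on $V$, which we pull back to $\wt Y=\wt B\times V$. With the appropriate sign it is positive on the fibres, and its kernel is tangent to the constant sections. It is thus a closed semipositive $(1,1)$-form, invariant under all the actions \eqref{action}. Let $\beta$ be an orbifold K\"ahler form on $[\wt B/Q]$ in the class of an ample divisor of $B$. Then
\[
\theta=\kappa+p^*\beta
\]
is a K\"ahler form on each $Y_c$. The next lemma is a form of the deformation argument of \cite{CCE14} and \cite{Cla18}.

\begin{lem}\label{deform}
There is a sequence of K\"ahler structures $(J_t,\theta_t)$ on the $C^\infty$ orbifold $Y$, converging uniformly to the given one, such that $p$ is $J_t$-holomorphic and $[\theta_t]$ is rational. In particular the coarse space of $(Y,J_t)$ is projective and $[\theta_t]$ is ample.
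\end{lem}

\begin{proof}
The $Q$-invariant alternating forms on $V$ form a vector space defined over $\QQ$. The cocycles extending the inclusion of $A$ form a finite-dimensional affine space defined over $\QQ$. Choose rational points $\kappa'$ and $c'$ of these spaces, close to $\kappa$ and $c_0$. The operator $\tau=(\kappa^{-1}\kappa')^{1/2}$ is close to the identity, commutes with $Q$, and satisfies $\tau^*\kappa=\kappa'$. Put $c=\tau c'$. The class of $\kappa$ on $Y_c$ comes from the $2$-cocycle $\frac12\kappa(c(\gamma),c(\gamma\gamma'))$ of $\pi$, which has rational values. So $[\theta]$ is rational on $Y_c$, and it is ample by \cite{Bai57}.

The cocycle $c'-c_0$ factors through $Q$. A partition of unity gives a smooth map $s:\wt B\to V$, depending linearly on $c'-c_0$, with $s(\gamma b)-\gamma s(b)=(c'-c_0)(\gamma)$. Then $(b,v)\mapsto(b,\tau(v+s(b)))$ induces a diffeomorphism $Y\to Y_c$ over the base. As $(\kappa',c')\to(\kappa,c_0)$, this map of $\wt Y$ tends to the identity in the $C^1$ topology on compact sets. Pull back the K\"ahler structures of the $Y_c$ by these diffeomorphisms.
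\end{proof}

\subsection{Surfaces in the projective deformations}

Put $m=\dim Y$ and $r=n-m$, and let $d$ be the dimension of the fibres of $p$. We write $w$ for $[\omega]$ and for $\mu^*[\omega]$, and we often omit pull-backs from the notation. The direct image $u_*$ lowers degrees by $2r$. We normalise the rational fundamental class $[Y]$ so that $u_*$ preserves integrals. Since $\wt Y$ is simply connected, $H^2(\pi,\RR)\subset H^2(Y,\RR)$.

We have no control on the degree of the complete intersections that we shall take in $(Y,J_t)$. We therefore need a positivity property that is stable when the complex structure varies. It is given by a current whose singularities come from the base.

\begin{lem}\label{positivity}
Assume that $X$ is not projective and that $m\ge2$. There is a class $\zeta_0\in H^{2r}(X',\RR)$, with $u_*\zeta_0=1$ and $w^2\zeta_0\theta^{m-2}>0$, such that $\eta_0=u_*(w\zeta_0)$ has the following properties.
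\begin{enumerate}[\rm(1)]
\item There are a smooth $(1,1)$-form $\sigma_0\in\eta_0$, a number $\eps>0$ and a quasi-plurisubharmonic function $\chi$ on $[\wt B/Q]$, finite outside a possibly empty divisor $\Delta\subset B$, such that $\sigma_0+p^*dd^c\chi\ge2\eps\theta$.
\item For each component $\Delta_i$ of $\Delta$, we have $\eta_0\,\theta^{m-2}\cdot p^{-1}(\Delta_i)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The forms $\mu^*\omega$ and $u^*\theta$ are semipositive, of generic ranks $n$ and $m$. Suppose first that $r\geq1$. Let $v=u_*(w^r)$, a positive number, and put
\[
\zeta_0=v^{-1}w^{r-1}(w+\lambda\theta),\qquad\text{so that}\qquad\eta_0=v^{-1}u_*(w^{r+1})+\lambda\theta .
\]
For $\lambda$ large, $\eta_0$ is K\"ahler, and all the assertions hold with $\chi=0$ and $\Delta=\emptyset$.

Suppose now that $r=0$. Then $d\geq1$, for otherwise $X$ would be Moishezon, hence projective. Take $\zeta_0=1/u_*1$. On $X'$ the class $w$ is nef with positive volume, so it contains a K\"ahler current that is smooth outside a proper analytic subset \cite{DP04}. Its direct image gives a current $\sigma_1+dd^c\psi\ge2\eps\theta$ in $\eta_0$. Here $\sigma_1$ is smooth, and $\psi$ is smooth outside a proper analytic subset $\Sigma\subset Y$.

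Average this inequality over the torus $V/A$, which acts holomorphically on $\wt Y/A$. Averaging commutes with $Q$ and fixes $\theta$. It also preserves cohomology classes on $Y$. Indeed, it induces the identity on cohomology locally over the base, hence an automorphism globally, and it is idempotent. Let $\sigma_0$ and $\chi\circ p$ be the averages of $\sigma_1$ and $\psi$. The function $\chi$ is finite at $b$ unless $p^{-1}(b)\subset\Sigma$. The points $b$ with this property form a proper analytic subset of the projective variety $B$, so they lie in a divisor $\Delta$. This proves (1).

For (2), let $e=\dim B\geq1$, so that $m-2=(d-1)+(e-1)$. The divisor $\Delta_i$ is $\QQ$-Cartier, and the number in question is a positive multiple of
\[
w\,(\kappa+\beta)^{m-2}\cdot(pu)^*\Delta_i .
\]
Every term of the binomial expansion is non-negative, since the forms are semipositive. The term in $\kappa^{d-1}\beta^{e-1}$ is a positive multiple of $(\beta^{e-1}\cdot\Delta_i)\int_{F_b}\mu^*\omega\wedge u^*\kappa^{d-1}$, for a general fibre $F_b$. This is positive, because $F_b\to V/A$ is generically finite.
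\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is projective, take a general linear section of dimension two. If $n\le3$, then $X$ has arbitrarily small projective deformations \cite{Kod63,Lin17}. Their complex structures are still tamed by $\omega$, and we take a linear section of one of them. So we assume that $n\ge4$ and that $X$ is not projective, and we check the hypotheses of Theorem \ref{criterion}.

\step{The case $m\ge2$.} We use the notation of Lemma \ref{positivity}. Choose a rational class $\zeta$ close to $\zeta_0$ with $u_*\zeta=1$, and represent $\eta=u_*(w\zeta)$ by a closed form $\sigma$ close to $\sigma_0$. Take $t$ large, and write $\sigma=\sigma'+\sigma''$, where $\sigma'$ is the part of type $(1,1)$ for $J_t$. Then $\sigma''\to0$ uniformly as $\zeta\to\zeta_0$ and $t\to\infty$. Moreover, for $\zeta$ close enough to $\zeta_0$ and $t$ large enough,
\begin{equation}\label{stable}
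\sigma'+p^*dd^c\chi\geq\eps\theta_t\ \text{ on }(Y,J_t),\qquad \eta\,\theta_t^{m-2}\cdot p^{-1}(\Delta_i)>0\ \text{ for all }i.
\end{equation}
The second condition is open. For the first, evaluate on $(v,J_tv)$, where $v$ is a local vector field. As $p$ is holomorphic for every $J_t$, the contribution of $p^*dd^c\chi$ is the same as for the original complex structure. The other terms converge uniformly.

Let $\nu:P\to(Y,J_t)$ be given by Corollary \ref{gerbes}(1). The class $\nu^*\theta_t$ is ample. Let $S_0\subset P$ be a general complete intersection surface cut out by very ample multiples of this class, or $S_0=P$ if $m=2$. Then $\pi_1(S_0)=\pi$, and $\nu_*[S_0]=N\theta_t^{m-2}\cap[Y]$ for a rational number $N>0$. Put
\[
\alpha=\nu^*\eta|_{S_0},\qquad z=N\mu_*\bigl(\zeta\theta_t^{m-2}\cap[X']\bigr).
\]
The classifying maps of $X'$ and $S_0$ factor through the orbifold $Y$. So the projection formula gives (a) and (b). It also gives (d), since $\eta=w\,u_*\zeta=w$ when $w\in H^2(\pi,\RR)$.

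For (c), the harmonic form in $\alpha^{2,0}+\alpha^{0,2}$ is the $L^2$-orthogonal projection of $\nu^*\sigma''|_{S_0}$. On real forms of type $(2,0)+(0,2)$, the square of the $L^2$-norm is the integral of the exterior square. Hence
\[
(\alpha^{2,0}+\alpha^{0,2})^2\le\int_{S_0}(\nu^*\sigma'')^2\le o(1)\int_{S_0}\nu^*\theta_t^2=N\cdot o(1),
\]
where the terms $o(1)$ do not depend on $P$ or $S_0$. On the other hand, $\langle w^2,z\rangle/N$ tends to $w^2\zeta_0\theta^{m-2}>0$. This gives (c).

It remains to show that $\alpha$ is taming. Let $C\subset S_0$ be an irreducible curve. If $p\nu(C)\not\subset\Delta$, the first inequality of \eqref{stable} restricts to $C$ and gives $\alpha\cdot C>0$. Otherwise, by Bertini's theorem, $C=S_0\cap D$ for a component $D$ of $(p\nu)^{-1}(\Delta)$. This component is finite over some $p^{-1}(\Delta_i)$, and the second inequality gives $\alpha\cdot C>0$.

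The first inequality also gives $\alpha\cdot\gamma\ge\eps\,\theta_t\cdot\gamma$ for every K\"ahler class $\gamma$ on $S_0$, hence for every nef class. Let $s\ge0$ be the least number such that $\gamma=\alpha^{1,1}+s\theta_t$ is nef. This class is positive on all curves, so $\theta_t\cdot\gamma>0$. Therefore $\gamma^2=(\alpha+s\theta_t)\cdot\gamma>0$. By the Nakai criterion $\gamma$ is K\"ahler, which forces $s=0$.

\step{The case $m\le1$.} Corollary \ref{gerbes}(1) gives a projective surface $S_0$, finite over $(Y,J_t)\times\PP^{2-m}$, with $\pi_1(S_0)=\pi$. Let $z$ be a rational class close to $w^{n-2}\cap[X]$, and let $\alpha$ be a K\"ahler class on $S_0$. Then (c) holds. Since $H_4(Y,\QQ)=0$, condition (a) holds, and $w\notin H^2(\pi,\RR)$ because $w^2\ne0$. If $H^2(\pi,\RR)\neq0$, then $m=1$ and this space is spanned by $\theta$. In that case $\langle w\theta,z\rangle$ and $\alpha\cdot\theta$ are both positive, and rescaling $\alpha$ gives (b).
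\end{proof}

\subsection{Limits of the statement}

\begin{proof}[Proof of Proposition \ref{optimal}]
(1) We use Voisin's first example \cite{Voi04}. Let $T$ be a $2$-dimensional torus with an endomorphism $\tau$ whose characteristic polynomial on $H^1(T,\QQ)$ has no real root and has Galois group $\mathfrak S_4$. Voisin shows that no polarisable Hodge structure of weight one on $H^1(T,\QQ)$ is preserved by $\tau^*$. In $T\times T$, consider the two factors, the diagonal and the graph of $\tau$. Blow up their intersection points and then their strict transforms. Let $X$ be the product of the result with $\PP^{n-4}$.

Let $L_1,\dots,L_4\subset H^1(X,\QQ)$ be the kernels of the restrictions to the four subtori. By the blow-up formula, a non-zero class $v\in H^1(X,\CC)$ lies in one of the $L_i\otimes\CC$ exactly when the rank of $v\cup\cdot:H^2\to H^3$ is smaller than its generic value.

A $3$-connected map $Z\to X$ is bijective on $H^1$ and $H^2$ and injective on $H^3$, so the same description holds in $H^1(Z,\CC)$. Suppose that $Z$ is projective. The circle acts on its cohomology ring through the Hodge decomposition. It preserves the union of the $L_i\otimes\CC$, hence each of them. So the $L_i$ are Hodge substructures of $H^1(Z,\QQ)=L_1\oplus L_2$. Now $L_3$ and $L_4$ are the graphs of two isomorphisms $L_1\to L_2$ that differ by $\tau^*$. Thus $\tau^*$ preserves a polarisable Hodge structure on $L_1\simeq H^1(T,\QQ)$, a contradiction.

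(2) Let $B=\mathbb B^{n-1}/\Gamma$ be a smooth compact ball quotient with $b_1(B)\ge4$ \cite[Ch.~VIII]{BW00}, and let $\beta$ be a K\"ahler form on it. The pairs in $H^1(B,\RR)^2$ whose span is stable under the Weil operator form a set of dimension $b_1+2<2b_1$. So we can choose $a_1,a_2\in H^1(B,\RR)$ such that the span of $a_1-q_1$ and $a_2-q_2$ is not stable for any rational classes $q_1,q_2$. Let $X$ be the quotient of $\mathbb B^{n-1}\times\CC$ by $\Gamma\times\ZZ[i]$, acting by
\[
(\gamma,\lambda)\cdot(b,\zeta)=(\gamma b,\ \zeta+a_1(\gamma)+ia_2(\gamma)+\lambda).
\]
Write $d\zeta=\xi_1+i\xi_2$ and put $\omega=\beta+\xi_1\wedge\xi_2$.

Suppose that $Z$ is projective, that $\phi:Z\to X$ is bijective on $\pi_1$, and that $\phi^*[\omega]$ is of type $(1,1)$. The harmonic map homotopic to $Z\to B$ cannot factor through a circle or a Riemann surface, since $\Gamma$ would then embed in $\ZZ$ or in a surface group. It is therefore holomorphic or antiholomorphic \cite{Siu80,CT89}. So $H^1(B,\QQ)$ is a Hodge substructure of $H^1(Z,\QQ)$, with the same Weil operator up to sign, and $[\beta]$ is of type $(1,1)$ on $Z$.

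It follows that the holomorphic forms $[\xi_1]^{1,0}$ and $[\xi_2]^{1,0}$ on $Z$ have zero exterior product. If they were independent, they would come from a fibration onto a curve of genus at least two, by the Castelnuovo--de Franchis theorem. The classes $[\xi_j]$ would then vanish on the central subgroup $\ZZ[i]$, which is false. So these forms are proportional, and the span of $[\xi_1]$ and $[\xi_2]$ is stable under the Weil operator.

Since $Z$ is projective, $H^1(B,\QQ)$ has a complementary Hodge substructure. Let $\xi'_1,\xi'_2$ be its basis with the same restrictions to $\ZZ[i]$ as $[\xi_1],[\xi_2]$, and let $q_1,q_2$ be the restrictions of $\xi'_1,\xi'_2$ to $\Gamma$. We now have two sections of $H^1(Z,\RR)\to H^1(Z,\RR)/H^1(B,\RR)$ that commute with the Weil operator. The image of their difference is stable, and it is spanned by the $a_j-q_j$. This is a contradiction.
\end{proof}

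\begin{qt}
The tangent planes of Donaldson's submanifolds can be made arbitrarily close to complex subspaces of $TX$. The $h$-principle used here gives no such control. Can the surface of Theorem \ref{main} always be chosen with this additional property? It can when $X$ has arbitrarily small projective deformations, but we do not know the answer in general.
\end{qt}

\end{document}
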